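# Prescribing curvatures on surfaces with cones and corners: a sharp condition on the angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study conformal metrics with prescribed Gaussian curvature $K>0$, prescribed geodesic curvature $h$, and cones and corners of arbitrary angles. Suppose the singular Euler characteristic is positive and nonresonant, and one boundary component has no corner of angle greater than $\pi$. We prove that every pair $(K,h)$ is realized if and only if the angles satisfy an explicit arithmetic condition. We also treat surfaces with such corners on every boundary component, where a parity obstruction can occur. A main ingredient is an a priori area bound that needs no assumption on the Morse index or on the sign of $h$.

## 1. Introduction

Let $\Sigma$ be a compact connected surface with nonempty boundary and a fixed conformal structure. Let $\mathcal P\subset\Sigma$ be a finite set of interior cone points $p_i$ of orders $\alpha_i>-1$ and boundary corners $q_j$ of orders $\beta_j>-1$.

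Put $\kappa(p_i)=1+\alpha_i$, $\kappa(q_j)=1+\beta_j$, and $\kappa=1$ elsewhere. Put $\iota=2$ in the interior and $\iota=1$ on $\partial\Sigma$. The *weight* of a point is $w=\iota\kappa$, so the total angle at $x$ is $\pi w(x)$. For a finite set $A$ write $w(A)=\sum_{x\in A}w(x)$. Define
$$\chi=\chi(\Sigma)+\sum_i\alpha_i+\frac12\sum_j\beta_j,\qquad \tau=\min_\Sigma w\le1,\qquad \Gamma=\{k+w(I):k\in\mathbb N_0,\ I\subset\mathcal P\}.$$

A pair $(K,h)$ is *admissible* if $K$ is smooth and positive on $\Sigma$, and $h$ is smooth up to the endpoints on each component of $\partial\Sigma\setminus\mathcal P$. Thus $h$ may change sign and may jump at corners. The pair is *realized* if some conformal metric with the given cones and corners has Gaussian curvature $K$ and geodesic curvature $h$ off $\mathcal P$.

### Previous results

The subcritical case $0<\chi<\tau$ is solved by minimization [T], [BR, Theorem 1.2]. For $\chi>\tau$ and general $h$, the best result I know without symmetry assumptions is due to Battaglia and Reyes-Sánchez. It extends the case $h=0$ treated in [BJWY].

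**Theorem** ([BR, Theorem 1.5]). *Let $\chi>\tau$ and $\chi\notin\Gamma$. Every smooth pair $(K,h)$ with $K>0$ is realized if all of the following hold:*

* (H1) *$\tau=1$, that is, all $\alpha_i\ge-1/2$ and all $\beta_j\ge0$;*
* (H2) *$\partial\Sigma$ is disconnected;*
* (H3) *some boundary component has no corner.*

More is known for related equations without the nonlinear boundary term.

* The nonresonant Neumann mean field equation without singularities is solvable on every surface [LSY].
* Hu, Wang and Zhang [HWZ] compute Leray–Schauder degrees for homogeneous Neumann problems with arbitrary singular orders. This gives existence for $h=0$ when the degree is nonzero.
* On closed surfaces with negative orders, Carlotto and Malchiodi [CM] prove existence when a weighted barycenter space is not contractible. Carlotto [C] reduces this to an arithmetic condition. For the Dirichlet problem with orders of both signs, see [AHWZ].

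These are all sufficient conditions. In the other direction, Mondello and Panov [MP] showed that a very small cone angle can obstruct $K=1$ in a given conformal class.

### New results

Fix a point $p_0$ with $w(p_0)=\tau$. If $\tau=1$, take $p_0\in\partial\Sigma\setminus\mathcal P$. Set
$$\Gamma_0=\{k+w(I):k\in\mathbb N_0,\ I\subset\mathcal P\setminus\{p_0\}\},$$
so that $\Gamma=\Gamma_0\cup(\Gamma_0+\tau)$. Our condition is
$$\Gamma_0\cap(\chi-\tau,\chi)\ne\emptyset.\tag{$*$}$$
It is an analogue of Carlotto's condition in which the large angles also enter with their true weights.

**Theorem A.** *Let $\chi>0$ and $\chi\notin\Gamma$, with arbitrary topology and arbitrary angles.*

1. *If $(*)$ fails, there is a smooth $K>0$ such that $(K,0)$ is not realized.*
2. *If $(*)$ holds and some boundary component has no corner of angle $>\pi$, then every admissible pair is realized.*

So (H1) and (H2) are removed, (H3) is weakened, and the resulting condition is necessary and sufficient. The next theorem allows corners of angle $>\pi$ on every component.

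**Theorem B.** *Let $\chi>0$, $\chi\notin\Gamma$ and $k=\lfloor\chi\rfloor$, and suppose $\chi-k<\tau$. Every admissible pair is realized in each of the following cases:*

* (a) *$\partial\Sigma$ is disconnected, and either $k$ is even or some component has no corner of angle $<\pi$;*
* (b) *$\Sigma$ is orientable of positive genus and $k$ is even.*

If $\tau=1$, then $(*)$ and $\chi-k<\tau$ are automatic, and there are no angles $<\pi$. Hence:

**Corollary.** *The theorem of [BR] holds under* (H1) *and either one of* (H2), (H3). *In particular it holds on the disc without corners.*

One cannot drop both (H2) and (H3).

**Theorem C.** *Let $\Sigma$ be orientable of positive genus with connected boundary, let $\mathcal P$ be a single corner, and let $\chi>0$ not be an integer. Then every admissible pair is realized if and only if $\lfloor\chi\rfloor$ is even.*

When $h$ is negative somewhere, the Gauss–Bonnet formula does not bound the area. In [BR, Theorem 4.1], following [LMR], blow-up with unbounded area is excluded only for solutions of bounded Morse index. For data bounded in $C^1$ we show that it never occurs.

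**Theorem D.** *Let $\chi$ be arbitrary. Let $(K,h)$ be admissible with $K\ge1/\Lambda$ and $\|K\|_{C^1}+\|h\|_{C^1}\le\Lambda$, the norm of $h$ being taken edge by edge. Then the area and boundary length of every metric realizing $(K,h)$ are bounded by a constant depending only on $\Lambda$ and the singular surface.*

We do not treat existence for $\chi\in\Gamma$. When every boundary component has a corner of angle $>\pi$, our results do not decide all cases.

The existence proofs use the barycenter min-max method [DM, BDM] and the idea of vanishing angular moments from [BM]. No result of [BR] is used.

## 2. Preliminaries

Each boundary component has a conformal collar $\{z=x+iy:\ x\in\mathbb R/2\pi\mathbb Z,\ 0\le y\le3\delta\}$ containing no cone point. Choose a conformal metric $g$, smooth off $\mathcal P$, which equals $|z|^{2\alpha_i}|dz|^2$ in a coordinate at $p_i$ and which on each collar equals
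$$W|dz|^2,\qquad W=\prod_j\Big|\sin\frac{z-q_j}2\Big|^{2\beta_j}.$$
The product is over the corners of that component.

Then $g$ is flat near $\partial\Sigma\cup\mathcal P$, its boundary edges are geodesic, and $\int K_g\,dA=2\pi\chi$. Every point of $\partial\Sigma\cup\mathcal P$ is the centre of a conformal chart, a disc or an upper half-disc, in which $g=|z|^{2\kappa-2}|dz|^2$. We call these charts *standard*, as well as small isothermal discs about the other points.

We write $d$, $dA$, $d\ell$ for distance, area and boundary length in $g$. The space $(\Sigma,g)$ is bi-Lipschitz to a smooth surface with boundary. So the Poincaré, trace and non-sharp Moser–Trudinger inequalities hold. Small balls of radius $r$ have area comparable to $r$ and meet $\partial\Sigma$ in length at most $Cr$.

For $a\in[1/2,2]$ we consider weak solutions $u\in H^1(\Sigma)$ of
$$-\Delta_gu+2aK_g=2Ke^u,\qquad \partial_\nu u=2he^{u/2}.\tag{2.1}$$
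For $a=1$ this says that $e^ug$ realizes $(K,h)$. By elliptic regularity, solutions are continuous on $\Sigma$ and smooth off $\mathcal P$. At a point of $\mathcal P$, Schauder estimates for $u(rz)-u(0)$ on a fixed annulus or half-annulus give
$$|z||\nabla u|+|z|^2|\nabla^2u|\to0\quad\text{as }z\to0.\tag{2.2}$$

Let $G$ be the Neumann Green function of a smooth conformal metric, and write $G\nu=\int G(\cdot,y)\,d\nu(y)$. We have $-C\le G(x,y)\le C+C|\log d(x,y)|$. To a solution of (2.1) associate the signed measure
$$\omega=\frac1{2\pi}\big(Ke^udA+he^{u/2}d\ell\big),\qquad\omega(\Sigma)=a\chi .$$
Then, for some constant $c$,
$$u=c+U,\qquad U=4\pi G\omega-2aG(K_gdA).\tag{2.3}$$
As in Brezis–Merle [BrM], Jensen's inequality gives $\varepsilon_0>0$ such that every nonzero signed measure $\nu$ satisfies
$$\int\exp\big(\varepsilon_0|G\nu|/\|\nu\|\big)\,(dA+d\ell)\le C.\tag{2.4}$$

## 3. The area bound

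We prove Theorem D for all solutions of (2.1), uniformly in $a$. Put $\lambda=e^udA+e^{u/2}d\ell$ and $M=\lambda(\Sigma)$. The method is a Sturm comparison for the Schwarzian derivative along the boundary, in the spirit of Nehari [N].

**Step 1: interior bounds.** Let $u^-=\max(-u,0)$ and let $\varphi\ge0$ be smooth. Test (2.1) with $\varphi\min(u^-/\varepsilon,1)$ and let $\varepsilon\to0$. Since $K>0$, and $e^{u/2}\le1$ where $u^->0$, we get
$$\int\nabla u^-\cdot\nabla\varphi\,dA\le C\int\varphi\,(dA+d\ell).$$
The left side is therefore given by a measure of total mass zero with bounded positive part. Its total variation is bounded, and Green's formula gives $\|u^--b\|_{L^1}\le C$ for some constant $b$.

Let $\eta$ be a cutoff supported away from $\partial\Sigma\cup\mathcal P$. Since $|u+b|\le|u^--b|+u^+$,
$$2\int Ke^u\eta^4\le C+\int|u+b|\,|\Delta\eta^4|\le C+C\int u^+\eta^2\le C+\int Ke^u\eta^4 .$$
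Thus $u+b$ and $\Delta u$ are bounded in $L^1$ on compact subsets of $\Sigma\setminus(\partial\Sigma\cup\mathcal P)$.

**Step 2: the Schwarzian.** On a collar, $v=u+\log W$ satisfies $-\Delta v=2Ke^v$, and $-v_y=2he^{v/2}$ on $y=0$. Put $S=v_{zz}-\frac12v_z^2$. Direct differentiation gives $S_{\bar z}=-\frac12K_ze^v$. On $y=0$, off the corners, it gives
$$\operatorname{Im}S=h_xe^{v/2},\qquad 2\operatorname{Re}S=v_{xx}-\tfrac14v_x^2+(K+h^2)e^v.\tag{3.1}$$
Let
$$S_0=\sum_j\frac{1-\kappa(q_j)^2}{8\sin^2((z-q_j)/2)},\qquad T=S-S_0 .$$
The function $S_0$ is meromorphic and real on $y=0$. By (2.2), $T=o(|z-q_j|^{-2})$ at each corner.

We claim that, for $\varphi$ supported in $\{\delta\le y\le2\delta\}$,
$$\Big|\iint T\varphi\,dx\,dy\Big|\le C\|\varphi\|_{C^2}.\tag{3.2}$$
By Step 1, only the term $v_z^2$ needs an argument. Locally, $v_z$ is a bounded holomorphic function plus the Cauchy transform of a measure of bounded mass. It therefore suffices to note that
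$$\iint\frac{\varphi(z)\,dx\,dy}{(z-\zeta)(z-\zeta')}=\frac{\psi(\zeta)-\psi(\zeta')}{\zeta-\zeta'},\qquad\psi(\zeta)=\iint\frac{\varphi(z)\,dx\,dy}{z-\zeta},$$
and that $\psi$ has Lipschitz constant at most $C\|\varphi\|_{C^1}$.

**Step 3: one boundary arc.** Let $I$ be a closed boundary arc containing no corner, with
$$\int_Ie^{v/2}dx=L_0:=2\pi\sqrt\Lambda .$$
Let $r$ be its Euclidean length. Using Euclidean distance on the collar, put
$$k_I(z)=\frac r{r+\operatorname{dist}(z,I)},\qquad\lambda'=\lambda|_{\rm collar}+M\sum_j\delta_{q_j}.$$
We claim that there are uniform constants $r_0,c>0$ such that
$$r\le r_0\quad\Longrightarrow\quad r\int k_I\,d\lambda'\ge c.\tag{3.3}$$

Let $x_0$ be the left endpoint of $I$. Let $\phi$ be the positive multiple of
$$e^{-v/4}\sin\Big(\frac\pi{L_0}\int_{x_0}^xe^{v/2}\Big)$$
with $\int_I\phi'^2=1$. It vanishes at both endpoints. By (3.1),
$$-4\phi''=\big(v_{xx}-\tfrac14v_x^2+\Lambda^{-1}e^v\big)\phi\le2(\operatorname{Re}S)\,\phi .$$
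Hence $4\le2\int f\operatorname{Re}S\,dx$, where $f=\phi^2$ is extended by zero. Also $0\le f\le r$ and $|f(x)-f(x')|\le2\sqrt{r|x-x'|}$.

For small $r$, at most one corner $q$ is near $I$, and $2S_0\le(1-\tau^2)(x-q)^{-2}+C$ on $I$. If no corner is near, $S_0$ is bounded on $I$. Hardy's inequality $\int\phi^2(x-q)^{-2}\le4\int\phi'^2$ now yields
$$4\tau^2\le Cr^2+2\int f\operatorname{Re}T\,dx.\tag{3.4}$$

Consider the Schwarz integral
$$F_0(z)=\frac1{2\pi}\int_0^{2\pi}\frac{e^{it}+e^{iz}}{e^{it}-e^{iz}}f(t)\,dt .$$
It is holomorphic for $y>0$ and continuous for $y\ge0$. It has real part $f$ on $y=0$ and extends holomorphically across the boundary outside $I$. On the collar, $|F_0|\le Crk_I$. Within distance $r$ of $I$ this follows from the bounds on $f$ and its Hölder seminorm. Elsewhere it follows from $\int f\le r^2$.

Fix real trigonometric polynomials $P_j$ with $P_j(q_i)=\delta_{ij}$, and put $F=F_0-\sum_jF_0(q_j)P_j$. The numbers $F_0(q_j)$ are purely imaginary. So $\operatorname{Re}F=f$ on $y=0$, $F$ vanishes at the corners, and
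$$|F(z)|\le Cr\Big(k_I(z)+\sum_jk_I(q_j)\Big).$$

Let $\eta(y)$ be smooth, equal to $1$ for $y\le\delta$ and to $0$ for $y\ge2\delta$. Apply Stokes' formula to $TF\eta$ on the collar with small half-discs about the corners removed. The half-circles contribute $o(1)$, since $TF=o(|z-q_j|^{-1})$. Taking real parts gives
$$\int f\operatorname{Re}T\,dx=\int h_xe^{v/2}\operatorname{Im}F\,dx+\operatorname{Re}\,2i\iint\big(-\tfrac12K_ze^vF\eta+TF\eta_{\bar z}\big)\,dx\,dy .$$
By (3.2) and Cauchy's estimates, the right side is at most
$$C\int_{\rm collar}|F|\,d\lambda+C\sup_{\rm collar}|F|\le Cr\Big(1+\int k_I\,d\lambda'\Big).$$
Together with (3.4), this proves (3.3).

**Step 4: counting arcs.** From $\omega(\Sigma)=a\chi$ we get $M\le C(1+\int e^{u/2}d\ell)$. So, if $M$ is large, some boundary component contains at least $cM$ non-overlapping arcs as in Step 3. At least half of them have $r\le C/M$, and we keep only those.

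The mass of $\lambda'$ is at most $CM$. Hence (3.3) gives both $r\ge c/M$ and $\int k_I\,d\lambda'\ge cM$ for each arc. The arcs do not overlap and have lengths comparable to $1/M$, so $\sum_Ik_I\le C\log M$ everywhere. Summing over the arcs,
$$cM^2\le CM\log M .$$
Thus $M\le C$. ∎

## 4. Limits of solutions

In this section $u_n$ solves (2.1) with $a_n\to1$ and admissible data $(K_n,h_n)$, and the total variations of the measures $\omega_n$ are bounded. Passing to a subsequence, $\omega_n\rightharpoonup\omega$ and $|\omega_n|\rightharpoonup\varpi$.

Write $u_n=c_n+U_n$ as in (2.3). Then $U_n\to U=4\pi G\omega-2G(K_gdA)$ in $L^1(dA+d\ell)$. By (2.4), $e^{U_n}$ is locally bounded in $L^2(dA+d\ell)$ outside the finite set $\mathcal S=\{x:\varpi(\{x\})\ge\varepsilon_0/(8\pi)\}$. Hence
$$e^{U_n}\to e^U,\quad e^{U_n/2}\to e^{U/2}\qquad\text{in }L^1_{\rm loc}(\Sigma\setminus\mathcal S;\,dA+d\ell).\tag{4.1}$$

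For a vector field $X$ tangent to $\partial\Sigma$ put
$$R_n(X)=\frac1{2\pi}\int(XK_n)e^{u_n}dA+\frac1\pi\int(Xh_n)e^{u_n/2}d\ell .$$
In a standard chart let $X_r=\eta(|z|/r)\,z$, where $0\le\eta\le1$ is smooth, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.

**Lemma 4.1.** (a) *If $X$ is smooth, tangent to $\partial\Sigma$, and supported in a standard chart disjoint from $\mathcal P$, then $R_n(X)=O(1)$.*

(b) *At any point $x\in\Sigma$, with $m=\omega(\{x\})$,*
$$\lim_{r\to0}\limsup_{n\to\infty}\Big|R_n(X_r)-\frac2{\iota(x)}\,m\,(m-w(x))\Big|=0 .$$

*Proof.* This is a Pohozaev identity in symmetrized form (cf. [D]). Write $g=W|dz|^2$ in the chart. Integrate $\operatorname{div}(K_nWe^{u_n}X)$ over the chart. In a half-disc, also integrate $2\partial_1(h_nW^{1/2}e^{u_n/2}X)$ over the diameter. The origin contributes nothing in case (b), because $X_r(0)=0$. We obtain
$$R_n(X)+\int b_X\,d\omega_n+\int X\cdot\nabla u_n\,d\omega_n=0,$$
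where $b_X=W^{-1}\operatorname{div}(WX)$ in the interior and $b_X=2W^{-1/2}\partial_1(W^{1/2}X)$ on the diameter.

In a disc, $u_n(z)$ equals $-2\int\log|z-\zeta|\,d\omega_n(\zeta)$ plus a function whose gradient is locally bounded, uniformly in $n$. In a half-disc the same holds with the kernel $\log|z-\zeta|+\log|z-\bar\zeta|$. Exchanging $z$ and $\zeta$ gives
$$R_n(X)=\iint k_X\,d\omega_n\,d\omega_n-\int b_X\,d\omega_n+O(\sup|X|),$$
$$k_X=\operatorname{Re}\frac{X(z)-X(\zeta)}{z-\zeta}+\operatorname{Re}\frac{X(z)-\overline{X(\zeta)}}{z-\bar\zeta}.$$
The second summand is present only for a half-disc. For the boundary–boundary term, the exchange is the antisymmetry of the Hilbert transform. It applies because the boundary density lies in some $L^p$ with $p>1$, and its product with $X$ is bounded. The other terms converge absolutely.

Since $X$ is real on the diameter, $|k_X|\le C\operatorname{Lip}(X)$. This proves (a).

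For $X=X_r$, both $k_X$ and $b_X$ are bounded uniformly in $r$. For $|z|,|\zeta|<r$ we have $k_X=2/\iota$ and $b_X=2\kappa+O(r)$. If $|z|>\sqrt r$ or $|\zeta|>\sqrt r$, then $k_X=O(\sqrt r)$. Finally, $\varpi(\{0<|z|\le\sqrt r\})\to0$. So the limit of $R_n(X_r)$ is $2m^2/\iota-2\kappa m$, which is (b). ∎

**Proposition 4.2.** *Let $\chi\notin\Gamma$ and let $(K,h)$ be admissible. If (2.1) is solvable with data $(a_n,a_nK,a_nh)$ for some sequence $a_n\to1$, then $(K,h)$ is realized.*

*Proof.* Section 3 bounds the total variations, and Jensen's inequality gives $c_n\le C$. Since $R_n(X_r)=O(r)$, Lemma 4.1 gives $\omega(\{x\})\in\{0,w(x)\}$ for every $x$.

If $c_n\to-\infty$ along a subsequence, then $\omega$ is carried by $\mathcal S$, by (4.1). Then $\chi=\omega(\Sigma)\in\Gamma$, which is excluded. So we may assume $c_n\to c\in\mathbb R$. Put $u=c+U$. Then $e^u\in L^1(dA)$, and $2\pi\omega=Ke^udA+he^{u/2}d\ell$ off $\mathcal S$.

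Suppose $\omega(\{x\})=w(x)$ for some $x$. The mean of $U$ on the circle or half-circle $|z|=r$ about $x$ is then $(4\kappa+o(1))\log(1/r)$. By Jensen's inequality, $\int e^UdA$ is at least a constant times $\int_0r^{-1-2\kappa+o(1)}dr=\infty$. This is a contradiction.

So $|\omega|$ has no atoms, and (2.4) gives $e^u\in L^p(dA+d\ell)$ for all $p<\infty$. Hence $u\in H^1$, and $u$ solves (2.1) with $a=1$. ∎

## 5. Nonexistence

From now on $\chi>0$ and $\chi\notin\Gamma$. Fix a smooth function $\varrho$ that is positive off $p_0$ and equals $|z|^2$ near $p_0$.

**Lemma 5.1.** *Let $K_*>0$ be smooth and $K_n=K_*/(\varrho+1/n)$. If $e^{u_n}g$ realizes $(K_n,0)$ for each $n$, then along a subsequence*
$$\omega_n\rightharpoonup m_0\delta_{p_0}+\sum_{x\in A}w(x)\delta_x,$$
*where $A\subset\Sigma\setminus\{p_0\}$ is finite and $0\le m_0\le\tau$.*

*Proof.* The measures $\omega_n$ are positive with mass $\chi$. So $U_n\ge-C$ and $2\pi\chi\ge e^{c_n-C}\int K_ndA$. Since $\kappa(p_0)\le1$, we have $\int K_ndA\to\infty$. Hence $c_n\to-\infty$, and by (4.1) the limit $\omega$ is carried by $\mathcal S\cup\{p_0\}$.

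Here $R_n(X)=\int X(\log K_n)\,d\omega_n$. At $x\ne p_0$ we have $R_n(X_r)=O(r)$, so $\omega(\{x\})\in\{0,w(x)\}$. At $p_0$ we have $X_r\varrho\ge0$, so $R_n(X_r)\le Cr$. Lemma 4.1 then gives $m_0(m_0-\tau)\le0$. ∎

**Proof of Theorem A(1).** If all the pairs $(K_n,0)$ are realized, then $\chi=m_0+w(A)\in[0,\tau]+\Gamma_0$. Since $\chi\notin\Gamma$, this implies $(*)$. ∎

**Proof of Theorem C.** Let $q$ be the corner and $\beta$ its order. From $0<\chi=\chi(\Sigma)+\beta/2$ we get $\beta>0$, $\tau=1$ and $w(q)>\chi$. In particular $\chi\notin\Gamma$. The "if" part is Theorem B(b), proved in Section 8.

Conversely, suppose every admissible pair is realized. Choose a smooth $f$ equal to $1-|z|^2$ near $p_0$ and to $|z|^2-1$ near $q$, such that $f|_{\partial\Sigma}$ has no other critical point. Lemma 5.1 with $K_*=e^{jf}$ gives a limit measure $\omega^j$ whose interior part consists of atoms of mass $2$. Along a subsequence $\omega^j\rightharpoonup\omega$, and $\omega(\Sigma\setminus\partial\Sigma)$ is an even integer.

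By a diagonal argument, $\omega$ is also the limit of the measures $\omega_j$ of solutions with curvatures $K_j=e^{jf}/(\varrho+1/n_j)$ and $h=0$. We apply Lemma 4.1 to this sequence.

* At $x\in\partial\Sigma\setminus\{p_0,q\}$, choose $X$ as in Lemma 4.1(a), supported near $x$, with $Xf\ge0$ and $Xf(x)>0$. Then $j\int Xf\,d\omega_j=O(1)$, so $x\notin\operatorname{supp}\omega$.
* At $p_0$ we have $X_r\log K_j\le0$, so $\omega(\{p_0\})\le1$.
* At $q$ we have $X_r\log K_j\ge-Cr$, so $m=\omega(\{q\})$ satisfies $m(m-w(q))\ge0$. As $0\le m\le\chi<w(q)$, we get $m=0$.

Thus $\chi\in2\mathbb N_0+[0,1]$. Since $\chi$ is not an integer, $\lfloor\chi\rfloor$ is even. ∎

## 6. The functional and its low sublevels

Fix an admissible pair and write $\mathcal D(u)=\int|\nabla u|^2dA$. We use the mean field functional of [BLS, BR] in the form
$$J_t(u)=\frac t2\mathcal D(u)+2\int K_gu\,dA+\Phi\Big(\int Ke^udA,\int he^{u/2}d\ell\Big),$$
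$$\Phi(A,B)=\max_{\xi>0}\big(8\pi\chi\log\xi-2A\xi^2-4B\xi\big).$$
The maximum is unique and nondegenerate, so $\Phi$ is smooth on $(0,\infty)\times\mathbb R$. The functional $J_t$ is invariant under adding constants, and we regard it as defined on $H^1/\mathbb R$. If $u$ is a critical point and $\xi$ is the maximizer, then $u+2\log\xi$ solves (2.1) with data $(1/t,K/t,h/t)$.

The choice $\xi=(A+B^2)^{-1/2}$ gives $\Phi\ge-4\pi\chi\log(A+B^2)-6$. The $W^{1,1}$ trace inequality gives $(\int e^{u/2}d\ell)^2\le C(1+\mathcal D(u))\int e^udA$. So, with the normalization $\int K_gu\,dA=0$,
$$J_t(u)\ge\frac t2\mathcal D(u)-4\pi\chi\log\int e^udA-C\log(2+\mathcal D(u)).\tag{6.1}$$

The next lemma is a local, asymptotic form of the improved inequality of Bartolucci and Malchiodi [BM]. We give a short direct proof.

**Lemma 6.1.** *Let $\mathbb D$ be the unit disc, $\kappa>0$, $s_n\to\infty$, and $\|u_n\|^2_{H^1(\mathbb D)}=O(s_n)$. Let $T_1,\dots,T_l$ be disjoint closed arcs of the circle. Suppose that for some $c>0$ and all $i,n$,*
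$$\int_{\{|z|<1/e,\ \arg z\in T_i\}}|z|^{2\kappa-2}e^{u_n}\ge ce^{2s_n}.$$
*Then $\int_{\mathbb D}|\nabla u_n|^2\ge(32\pi\min\{\kappa,l\}-o(1))s_n$.*

*Proof.* For rectangles $R\Subset R'$ and $\eta>0$ we have the local Moser–Trudinger inequality (cf. [CL])
$$16\pi\log\int_Re^f\le\int_{R'}|\nabla f|^2+\eta\|f\|^2_{H^1(R')}+C_\eta.\tag{6.2}$$
To see this, apply Moser's inequality [M], namely $16\pi\log\int e^F\le\int|\nabla F|^2+C$ on $H^1_0(R')$, to a cutoff times $(f-b)^+$. Take $b=L\|f\|_{H^1}$ with $L$ large, and use $\|(f-b)^+\|_2^2\le b^{-2}\|f\|_4^4\le CL^{-2}\|f\|_{H^1}^2$.

Write $z=e^{-\rho+i\theta}$ and $u_n=V_n(\rho)+2\kappa\rho+\tilde u_n$, where $\tilde u_n$ has zero mean in $\theta$. Then
$$\int_{\mathbb D}|\nabla u_n|^2=2\pi\int_0^\infty(V_n'+2\kappa)^2d\rho+\iint|\nabla\tilde u_n|^2d\rho\,d\theta .$$
We have $V_n(0)=O(\sqrt{s_n})$ and, by Cauchy–Schwarz, $V_n(\rho)\le Cs_n-\kappa\rho$. Let $m_n=\max V_n$. Since $(V'+2\kappa)^2\ge8\kappa V'$, the first term is at least $16\pi\kappa m_n^+-o(s_n)$.

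Choose disjoint open arcs $T_i'\supset T_i$, and let $D_{n,i}$ be the Dirichlet integral of $\tilde u_n$ over $(0,\infty)\times T_i'$. By Wirtinger's inequality, $\|\tilde u_n\|_{H^1}^2=O(s_n)$ on the half-cylinder. So (6.2) gives, uniformly in $j\ge1$,
$$\log\int_{[j,j+1]\times T_i}e^{\tilde u_n}\le\frac{D_{n,i}}{16\pi}+o(s_n).$$
Moreover,
$$\sum_j\sup_{[j,j+1]}e^{V_n}\le\sum_j\min\{e^{m_n},e^{Cs_n-\kappa j}\}\le e^{m_n+o(s_n)}.$$
The hypothesis therefore implies $D_{n,i}\ge16\pi(2s_n-m_n)^+-o(s_n)$. Add these bounds and use $\kappa m^++l(2s-m)^+\ge2s\min\{\kappa,l\}$. ∎

Let $\mathcal P_+=\{\kappa>1\}$. Form a compact surface $\widehat\Sigma$ by replacing each $p\in\mathcal P_+$ by its set $E_p$ of directions $\theta=\arg z$. This set is a circle for a cone and $[0,\pi]$ for a corner. Give weight $1$ to the endpoints of $[0,\pi]$ and weight $2$ to all other points of $E_p$. For $x\notin\mathcal P_+$ put $E_x=\{x\}$.

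If a positive measure $\nu$ has finite support, let $\operatorname{wt}(\nu)$ be the total weight of that support. Otherwise let $\operatorname{wt}(\nu)=\infty$. Let $\mathcal M$ be the compact convex set of probability measures on $\widehat\Sigma$, with a Kantorovich metric. Define
$$\operatorname{cost}(\mu)=\operatorname{wt}(\mu|_{\Sigma\setminus\mathcal P_+})+\sum_{p\in\mathcal P_+}\min\{w(p),\operatorname{wt}(\mu|_{E_p})\}\in\Gamma\cup\{\infty\},$$
$$\mathcal B=\{\mu\in\mathcal M:\operatorname{cost}(\mu)<\chi\},\qquad\mu(u)=\frac{e^udA}{\int e^udA}\in\mathcal M .$$
Fix $t_0\in(1/2,1)$ with $[\chi,\chi/t_0]\cap\Gamma=\emptyset$.

**Proposition 6.2.** *If $J_{t_0}(u_n)\to-\infty$ and $\mu(u_n)\to\mu$, then $\mu\in\mathcal B$.*

*Proof.* Normalize $\int K_gu_n\,dA=0$ and put $e^{2s_n}=\int e^{u_n}dA$. By (6.1), $s_n\to\infty$ and $\mathcal D(u_n)\le(16\pi\chi/t_0+o(1))s_n$. By Poincaré's inequality, $\|u_n\|^2_{H^1}=O(s_n)$.

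Take finite sets $A\subset\operatorname{supp}\mu\cap(\Sigma\setminus\mathcal P_+)$ and $A_p\subset\operatorname{supp}(\mu|_{E_p})$ for $p\in\mathcal P_+$. Apply Lemma 6.1 in disjoint standard charts about the points of $A\cup\mathcal P_+$. In a half-disc, apply it to the even reflection of $u_n$ and divide the result by two.

At $x\in A$ use one arc, passing to a subsequence to select it. Since $\kappa(x)\le1$, this chart carries energy at least $(16\pi w(x)-o(1))s_n$. At $p\in\mathcal P_+$ use small arcs about the points of $A_p$ and, for a corner, their reflections. There are $w(A_p)/\iota(p)$ such arcs. So this chart carries at least $(16\pi\min\{w(p),w(A_p)\}-o(1))s_n$.

Summing, and taking the supremum over the finite sets, gives $\operatorname{cost}(\mu)\le\chi/t_0$. By the choice of $t_0$, $\operatorname{cost}(\mu)<\chi$. ∎

If $\chi<\tau$, then $\mathcal B$ is empty, so $J_{t_0}$ is bounded below. Then $J_1=J_{t_0}+\frac{1-t_0}2\mathcal D$ is coercive and has a minimizer. **We therefore assume $\chi>\tau$ from now on.**

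## 7. Min-max, test functions and moments

Call a continuous map $\sigma:\mathbb S^N\to\mathcal M$, $N\ge0$, *attainable* if there are continuous maps $f_s:\mathbb S^N\to H^1$ such that, as $s\to\infty$,
$$\max J_1\circ f_s\to-\infty\qquad\text{and}\qquad\mu\circ f_s\to\sigma\ \text{ uniformly}.$$

**Proposition 7.1.** *Let $\Omega\supset\mathcal B$ be open in $\mathcal M$. If some attainable map $\sigma:\mathbb S^N\to\Omega$ is not null-homotopic in $\Omega$, then $(K,h)$ is realized.*

*Proof.* By Proposition 6.2 there is $L$ such that $J_{t_0}(u)\le-L$ implies $\mu(u)\in\Omega$. Fix $s$ so large that $J_1\circ f_s\le-L-1$ and the linear homotopy from $\mu\circ f_s$ to $\sigma$ stays in $\Omega$. Let $c(t)=\inf_F\max J_t\circ F$, where $F$ ranges over continuous extensions of $f_s$ to the ball. For $t\in[t_0,1]$ we have $J_{t_0}\le J_t\le J_1$, and hence
$$c(t)\ge-L>\max J_t\circ f_s .$$

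We use Struwe's monotonicity trick [S]. The nondecreasing function $c$ is differentiable at almost every $t$. At such a $t$, take $t_n\downarrow t$ and extensions $F_n$ with $\max J_{t_n}\circ F_n\le c(t_n)+(t_n-t)$. For large $n$, wherever $J_t\circ F_n\ge c(t)-(t_n-t)$ we have $\frac12\mathcal D\circ F_n\le c'(t)+3$. The deformation lemma on a bounded set then gives a bounded Palais–Smale sequence for $J_t$.

The gradient of $J_t$ is $t\,\mathrm{Id}$ plus a compact map, so $J_t$ has a critical point. Let $t\to1$ and apply Proposition 4.2. ∎

Put $\varepsilon=e^{-s}$. Let $\nu$ be a probability measure on $\Sigma$ whose support $Y$ has at most $n_0$ points, with $n_0$ fixed. Define $u_\nu$ by
$$e^{u_\nu(x)}=\int\frac{\varepsilon^2}{Z(y)\,(\varepsilon+d(x,y))^4}\,d\nu(y),$$
where $Z(y)$ makes each kernel have integral one against $dA(x)$. Let $|Y_r|$ be the area of the $r$-neighbourhood of $Y$, and put
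$$\mathcal E(Y)=\frac2{\pi s}\int_0^\infty\frac{|Y_r|}{(\varepsilon+r)^3}\,dr .$$

**Lemma 7.2.** *The map $\nu\mapsto u_\nu\in H^1$ is continuous, and*
$$J_1(u_\nu)\le8\pi(\mathcal E(Y)-\chi)s+C.$$
*The kernel centred at $y$ has mass at most $C\varepsilon^2/r^2$ outside $B_r(y)$. The function $\mathcal E$ is subadditive, and the following bounds hold up to errors $O(1/s)$.*

1. *$\mathcal E(\{y\})\le w(y)$ for each fixed $y$, and $\mathcal E(\{y\})\le2$ uniformly on compact subsets of $\Sigma\setminus\mathcal P$.*
2. *$\mathcal E(\{y\})\le1$ uniformly on a boundary component with no corner of angle $>\pi$.*
3. *Fix $\eta\in(0,1/2)$ and $p\in\mathcal P_+$. If $Y$ consists of the points at distance $\varepsilon^\vartheta$ from $p$ in the directions $Y'\subset E_p$, with $\vartheta\in[\eta,1-\eta]$, then $\mathcal E(Y)\le\vartheta w(p)+(1-\vartheta)w(Y')$ uniformly.*

*Proof.* The map $y\mapsto d(\cdot,y)$ is continuous into $C^0$. It is also continuous into $H^1$, because $|\nabla d(\cdot,y)|=1$ almost everywhere. This gives the continuity of $u_\nu$.

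The area and length bounds for balls give $1/C\le Z\le C$, the tail estimate, and $\int e^{u_\nu/2}d\ell\le C$. Since $\int e^{u_\nu}dA=1$, the term $\Phi$ is bounded. From $-C\le u_\nu+2s\le C-4\log d(\cdot,Y)$ we get $2\int K_gu_\nu\,dA=-8\pi\chi s+O(1)$. Finally $|\nabla u_\nu|\le4/(\varepsilon+d(\cdot,Y))$, so the layer-cake formula gives $\mathcal D(u_\nu)\le16\pi s\,\mathcal E(Y)$.

A bound $|Y_r|\le\frac\pi2br^2+Cr^3$ gives $\mathcal E(Y)\le b+O(1/s)$. This proves (1). It also proves (2), since a ball centred on the boundary of a convex sector lies in a half-disc. For (3), use $|Y_r|\le\frac\pi2w(Y')r^2$ for $r<\varepsilon^\vartheta$, and $|Y_r|\le\frac\pi2w(p)(r+\varepsilon^\vartheta)^2$ for $r$ between $\varepsilon^\vartheta$ and a small fixed radius. ∎

We also need a classical fact about moments (see [KS]). Let $T$ be the circle or $[0,\pi]$, with weight $1$ at endpoints and $2$ elsewhere. For $n\ge1$ define $\mathbf m(\nu)\in\mathbb R^l$ as follows. On the circle, $\mathbf m(\nu)=(\int e^{ij\theta}d\nu)_{j=1}^n$ and $l=2n$. On $[0,\pi]$, $\mathbf m(\nu)=(\int\cos j\theta\,d\nu)_{j=1}^n$ and $l=n$.

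**Lemma 7.3.** *The moments of probability measures on $T$ form a convex body $M\subset\mathbb R^l$ with $0$ in its interior. One has $\mathbf m(\nu)\in\partial M$ if and only if $\operatorname{wt}(\nu)\le l$. The map $\mathbf m$ is a homeomorphism from $\{\operatorname{wt}\le l\}$ onto $\partial M\cong\mathbb S^{l-1}$.*

Indeed, $\mathbf m(\nu)\in\partial M$ exactly when $\nu$ is carried by the zeros of a nonzero nonnegative trigonometric (respectively cosine) polynomial of degree at most $n$. These zero sets are the sets of weight at most $l$. The masses on such a set are determined by a Vandermonde system. The uniform measure has zero moments, so $0$ is interior.

For $m\in\partial M$ we write $\nu_m$ for the measure with moments $m$.

## 8. Proof of Theorem B

Since $\chi>\tau$ and $\chi-k<\tau$, we have $k\ge1$.

In case (a), let $\gamma$ be the distinguished component, or any component if $k$ is even. Let $T=[0,\pi]$. Choose an embedded arc $c:T\to\Sigma\setminus\mathcal P$ from $\gamma$ to another component, meeting $\partial\Sigma$ only at its ends. Tietze's theorem gives a continuous $\phi:\Sigma\to T$ with $\phi\circ c=\mathrm{id}$, $\phi=0$ on $\gamma$, and $\phi=\pi$ on $(\partial\Sigma\cup\mathcal P)\setminus\gamma$.

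In case (b), let $T$ be the circle. Choose simple closed curves $c,c'$ that avoid $\partial\Sigma\cup\mathcal P$ and cross once transversally. Let $\phi:\Sigma\to T$ wind once across a thin annulus about $c'$ and be constant outside it. After a homotopy supported near $c$, we may assume $\phi\circ c=\mathrm{id}$. The map $\phi$ is still constant on $\partial\Sigma\cup\mathcal P$.

In both cases regard $\phi$ as a map on $\widehat\Sigma$. We claim that
$$\operatorname{wt}(\phi_*\mu)\le k\qquad\text{for all }\mu\in\mathcal B.$$
The measure $\phi_*\mu$ has finite support. Each of its atoms accounts for at least $\tau$ in $\operatorname{cost}(\mu)$. Each atom outside $\phi(\partial\Sigma\cup\mathcal P)$ accounts for at least $2$. Suppose $\operatorname{wt}(\phi_*\mu)\ge k+1$.

* In case (b) there are at least $k/2+1$ atoms, so the cost is at least $k+\tau$.
* In case (a), let there be $i$ interior atoms and $j$ endpoint atoms, so $2i+j\ge k+1$. If $j\le1$ or $k$ is even, the cost is at least $2i+j\tau\ge k+\tau$. Otherwise $j=2$ and the atom at $0$ accounts for at least $1$. The cost is then at least $2i+1+\tau\ge k+\tau$.

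Since $k+\tau>\chi$, the claim follows.

Use Lemma 7.3 with $l=k$. The open set $\Omega=\{\mu:\mathbf m(\phi_*\mu)\ne0\}$ contains $\mathcal B$. The map $\sigma(m)=c_*\nu_m$ on $\partial M$ satisfies $\mathbf m(\phi_*\sigma(m))=m$, so it is not null-homotopic in $\Omega$. It is attainable through $f_s=u_{\sigma}$, because Lemma 7.2(1) gives $\mathcal E\le k+O(1/s)$ and $k<\chi$. Proposition 7.1 applies. ∎

## 9. Proof of Theorem A(2)

Let $\gamma$ be a boundary component with no corner of angle $>\pi$. Neither $\gamma$ nor $\{p_0\}$ meets $\mathcal P_+$, so we regard both as subsets of $\widehat\Sigma$.

### Step 1: an extremal representation

By $(*)$ there are $k\in\mathbb N_0$ and $I\subset\mathcal P\setminus\{p_0\}$ with
$$c:=k+w(I)\in(\chi-\tau,\chi).$$
Among all such pairs choose one with **$k$ maximal**. Since $\chi>\tau$, we have $k+|I|\ge1$. By maximality, no $w(p)$ with $p\in I$ is an integer. For $p\in I$ put
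$$n_p=\lfloor\kappa(p)\rfloor,\qquad w_p^-=\iota(p)\,n_p,\qquad w_p^+=\iota(p)(n_p+1).$$
Then $w_p^-<w(p)<w_p^+$, and $p\in\mathcal P_+$ exactly when $n_p\ge1$. We claim that
$$c-w(p)+w_p^-+\tau<\chi<c-w(p)+w_p^+ .\tag{9.1}$$
Both numbers $c-w(p)+w_p^\pm$ lie in $\Gamma_0$, so neither equals $\chi$ or $\chi-\tau$. When $w_p^\pm>0$, maximality of $k$ also excludes the corresponding number from $(\chi-\tau,\chi)$. In the remaining case $w_p^-=0$, use $w(p)\ge\tau$ and $c<\chi$. This proves (9.1).

### Step 2: an attainable sphere

For $p\in I\cap\mathcal P_+$, let $M_p\subset\mathbb R^{w_p^-}$ be the body of the first $n_p$ moments on $E_p$. Fix a finitely supported probability measure $\nu_p^*$ on $E_p$ whose moments vanish, and fix a small $\eta>0$. Write $m\in M_p$ as $\rho m'$ with $m'\in\partial M_p$ and $0\le\rho\le1$. Set
$$\sigma_p(m)=\min\{1,2\rho\}\,\nu_{m'}+(1-2\rho)^+\nu_p^*,\qquad\vartheta_p(m)=1-\eta-(1-2\eta)(2\rho-1)^+ .$$
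These depend continuously on $m$. The moments of $\sigma_p(m)$ equal $2m$ near $m=0$ and vanish only at $m=0$. For $p\in I\setminus\mathcal P_+$, let $M_p=\mathbb R^0$, $\partial M_p=\emptyset$ and $\sigma_p=\delta_p$.

Consider the convex body
$$Q=\Big\{(\lambda_p,\lambda_pm_p)_{p\in I}:\ \lambda_p\ge0,\ \lambda_0:=1-\sum_{p\in I}\lambda_p\ge0,\ m_p\in M_p\Big\}.$$
At a point of $\partial Q$, either $\lambda_0=0$, or some $\lambda_p=0$, or some $m_p\in\partial M_p$. If $I=\emptyset$, then $\partial Q=\emptyset$.

Let $\gamma_k$ be the set of probability measures supported on at most $k$ points of $\gamma$. By Lemma 7.3 it is a sphere of dimension $2k-1$, empty if $k=0$. So the join $\mathbb S=\gamma_k*\partial Q$ is a sphere of dimension
$$N=2k-1+\sum_{p\in I}(w_p^-+1)\ge0 .$$
With $\nu\in\gamma_k$ and join parameter $b\in[0,1]$, define $\sigma:\mathbb S\to\mathcal M$ by
$$\sigma=b\,\nu+(1-b)\Big(\lambda_0\delta_{p_0}+\sum_{p\in I}\lambda_p\sigma_p(m_p)\Big).$$

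The measure $\nu$ costs at most $k$, and $\delta_{p_0}$ costs $\tau$. The measure $\sigma_p(m_p)$ costs at most $w(p)$, and at most $w_p^-$ if $m_p\in\partial M_p$. The description of $\partial Q$ and (9.1) therefore give
$$\operatorname{cost}(\sigma)\le c':=\max\Big\{c,\ \max_{p\in I}\big(c-w(p)+w_p^-+\tau\big)\Big\}<\chi .$$
Thus $\sigma(\mathbb S)\subset\mathcal B$.

For each $p\in I\cap\mathcal P_+$, move every atom of $\sigma_p(m_p)$ to distance $\varepsilon^{\vartheta_p(m_p)}$ from $p$, keeping its direction. This turns $\sigma$ into a continuous family $\sigma^s$ of measures on $\Sigma$ with boundedly many atoms. Put $f_s=u_{\sigma^s}$. The tail estimate in Lemma 7.2, with $r=\varepsilon^{1-\eta/2}=o(\varepsilon^{\vartheta_p})$, shows that $\mu\circ f_s\to\sigma$ uniformly in $\mathcal M$.

By Lemma 7.2, up to $O(1/s)$, the atoms of $\nu$ contribute at most $k$ to $\mathcal E$, and $p_0$ contributes at most $\tau$. The atoms coming from $\sigma_p(m_p)$ contribute at most $w(p)+C\eta$. Indeed, $\vartheta_p=1-\eta$ when $\rho\le1/2$, and their weight is at most $w_p^-$ when $\rho\ge1/2$. If $m_p\in\partial M_p$, then $\vartheta_p=\eta$ and they contribute at most $w_p^-+C\eta$.

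Hence $\mathcal E\le c'+C\eta+O(1/s)$, with $C$ independent of $\eta$. For small $\eta$, the map $\sigma$ is attainable.

### Step 3: an isolated set of measures

Choose distinct points $x_1,\dots,x_k\in\gamma\setminus(\mathcal P\cup\{p_0\})$. Put $A=\{x_1,\dots,x_k\}\cup I$, so that $w(A)=c$. Take disjoint standard charts about the points of $A$, containing no other point of $\mathcal P\cup\{p_0\}$. For $x\in A$ let $\zeta_x$ be a cutoff in its chart, equal to $1$ on an open neighbourhood $O_x$ of $E_x$.

Let $\Theta:\mathcal M\to\mathbb R^N$ be the continuous map with the following components:

* $\int\zeta_x\,d\mu-1/|A|$, for all $x\in A$ but one;
* $\int\zeta_{x_j}\operatorname{Re}z\,d\mu$, for $j=1,\dots,k$;
* the first $n_p$ angular moments of $\zeta_p\mu$, for $p\in I\cap\mathcal P_+$.

There are $|A|-1+k+\sum_{p\in I}w_p^-=N$ real components. The set
$$Z=\{\mu\in\mathcal M:\ \Theta(\mu)=0,\ \ \mu(E_x)=1/|A|\text{ for all }x\in A\}$$
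is compact.

**Claim.** *If $\mu\in\mathcal B\cap\Theta^{-1}(0)$ is sufficiently close to a given $\mu_*\in Z$, then $\mu\in Z$.*

For $\mu$ near $\mu_*$ we have $\mu(O_x)>0$ for every $x\in A$. Let $c_x$ be the part of $\operatorname{cost}(\mu)$ coming from $O_x$. If $x\notin\mathcal P_+$, all points of $O_x$ have weight at least $w(x)$, so $c_x\ge w(x)$.

Now let $p\in I\cap\mathcal P_+$. The moments of $\mu_*|_{E_p}$ vanish, so by Lemma 7.3 its support contains a finite set of weight at least $w_p^+$. A nearby $\mu$ charges small disjoint neighbourhoods of these points. The weight is lower semicontinuous on $O_p$, so $\operatorname{wt}(\mu|_{O_p})\ge w_p^+$. Writing $b_p=\operatorname{wt}(\mu|_{O_p\setminus E_p})$, we get
$$c_p\ge\min\{w(p)+b_p,\ w_p^+\}\ge w(p).\tag{9.2}$$

Thus $c_x\ge w(x)$ for all $x\in A$. Since $\operatorname{cost}(\mu)<\chi<w(A)+\tau$, the measure $\mu$ has no mass outside $\bigcup O_x$, and $c_x<w(x)+1$ for all $x$. By (9.1) we also have $c_p<w_p^+$ for $p\in I$. These bounds determine where the mass lies.

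* At $x_j$ we have $c_{x_j}<2$, so $\mu|_{O_{x_j}}$ is a single boundary atom. Since $\Theta(\mu)=0$, it is at $x_j$.
* At $p\in I\cap\mathcal P_+$, (9.2) forces $b_p=0$.
* At $p\in I\setminus\mathcal P_+$, every other point of $O_p$ has weight at least $w_p^+$. So $\mu|_{O_p}$ is carried by $p$.

Hence $\mu$ is carried by $\bigcup_{x\in A}E_x$, and $\Theta(\mu)=0$ gives $\mu\in Z$. This proves the claim.

### Step 4: the sphere is not null-homotopic

By the claim and compactness, $Z$ has an open neighbourhood $\mathcal U\ne\mathcal M$ with $\overline{\mathcal U}\cap\mathcal B\cap\Theta^{-1}(0)\subset Z$. So the open set
$$\Omega=\mathcal M\setminus\big(\partial\mathcal U\cap\Theta^{-1}(0)\big)$$
contains $\mathcal B$. Define a continuous map $\Pi:\Omega\to\mathbb R^N\cup\{\infty\}=\mathbb S^N$ by
$$\Pi(\mu)=\frac{\Theta(\mu)}{\operatorname{dist}(\mu,\mathcal M\setminus\mathcal U)}\quad\text{on }\mathcal U,\qquad\Pi=\infty\quad\text{elsewhere}.$$

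Since $\sigma(\mathbb S)\subset\mathcal B$, we have $(\Pi\circ\sigma)^{-1}(0)=\sigma^{-1}(Z)$. This set is a single point. Indeed, the atoms at $x_1,\dots,x_k$ must be all the atoms of $\nu$, there is no mass at $p_0$, all the other masses are prescribed, and every $m_p$ is $0$.

Near this point, $\mathbb S$ has as coordinates the positions of the $k$ atoms on $\gamma$, the $|A|$ masses with sum one, and the vectors $m_p$. The map $\Theta\circ\sigma$ records these coordinates, up to a translation and the factor $2$ in the moments. It is therefore a local homeomorphism there, and $\Pi\circ\sigma$ differs from it by a positive scalar factor.

Hence $\Pi\circ\sigma$ has degree $\pm1$. If $N=0$, it is a bijection of two-point sets. In either case $\sigma$ is not null-homotopic in $\Omega$, and Proposition 7.1 shows that $(K,h)$ is realized. ∎
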